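# Inference in Randomized Least Squares and PCA via Wishart Universality in Total Variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian sketches allow exact statistical inference but are slow to compute. Inference from fast sketches has mostly relied on limit theorems for individual statistics in fixed dimension. We show that the entire Gram matrix of a fast sketch can be close in total variation to that of a Gaussian sketch. Consider the fast Johnson–Lindenstrauss transform with two Hadamard rounds and $K$ expected nonzeros per row. Once $K$ exceeds the data dimension $p$ by logarithmic factors, the distance has exact order $p/K$, for every dataset and every sketch size $m$. Thus the finite-sample Gaussian theory of least squares and PCA transfers to this sketch, with no conditions on leverage scores, condition numbers or eigengaps. The result follows from a dimension-free, two-sided fourth moment theorem for sketches whose entries are Gaussian scale mixtures. We also give an algorithm that simulates a Gaussian sketch of an $n\times p$ matrix $X$ to total variation error $\delta$ in time $(\mathrm{nnz}(X)+mp^2)\,\mathrm{polylog}(nm/\delta)$, for $m\ge p$.

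## 1 Introduction

Sketching replaces a large deterministic data matrix $X\in\mathbb R^{n\times p}$ by $SX$, where $S$ is a random $m\times n$ matrix. Least squares coefficients and principal components computed from $SX$ are random, and one would like confidence statements about their full-data values.

When $S$ has i.i.d. $\mathcal N(0,1/m)$ entries, the matrix $mX^\top S^\top SX$ is Wishart whatever $X$ is. Classical multivariate analysis then applies exactly, but forming $SX$ takes $O(mnp)$ operations. For fast sketches, Ahfock et al. (2021) and Wang, Zhang and Dobriban (2024) proved the asymptotic normality of particular estimators. Their results keep $p$ fixed and impose regularity conditions on the unobserved data. Yet sketching saves the most when $p$ is large, and $m$ is then often a small multiple of $p$.

In this work, we ask whether a fast sketch can reproduce the whole Gaussian theory at once. We study

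$$
\mathsf d(S,X)=d_{\rm TV}\Big(\mathcal L(mX^\top S^\top SX),\ W_p(m,X^\top X)\Big).
\tag{1}
$$

Sketched least squares, ridge regression, the Lasso and PCA depend on the sketch only through its Gram matrix, once the response is appended to $X$. Therefore (1) bounds the change in coverage, level and power of every procedure based on them.

### 1.1 Contributions

1. **A fourth moment theorem for sketches.** For sketches whose entries are independent Gaussian scale mixtures, we determine $\mathsf d(S,X)$ up to absolute constants and an exponentially small remainder (Theorem 2.2). It is the norm of the fourth cumulant tensor of one sketched row, truncated at one. This main term does not depend on $m$.

2. **A fast sketch that is optimal for every dataset.** Two Hadamard rounds followed by a sparse Gaussian matrix give $\mathsf d(S,X)\asymp p/K$ (Theorem 3.1). No choice of sparsity pattern probabilities gives a smaller order of the main term (Proposition 3.3). This yields finite-sample inference in least squares and PCA (Corollaries 2.5 and 2.6).

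3. **Gaussian sketching in input-sparsity time.** Using a nonlinear algorithm, we simulate a Gaussian sketch in time $\tilde O(\mathrm{nnz}(X)+mp^2)$ for $m\ge p$, with polylogarithmic dependence on the total variation error (Theorem 4.1).

### 1.2 Related Work

Our starting point is Wang, Zhang and Dobriban (2024), who reduce inference in fixed dimension to the normality of quadratic forms. Zhang, Lee and Dobriban (2023) treat least squares with dense i.i.d. and Haar sketches. Epperly and Webber (2026) document the universal behavior of fast sketches empirically and call for further theory.

Two works are closest to ours. Kapralov, Potluru and Woodruff (2016) approximate a Gaussian sketch within total variation $\delta$ by a CountSketch followed by a dense Gaussian matrix, in time $\tilde O(\mathrm{nnz}(X)+m^{3/2}p^3/\delta)$. To our knowledge, this was the best such bound with a near-linear dependence on the input size. For $m\asymp p$, we reduce its second term from $p^{4.5}/\delta$ to $p^3$, up to logarithms. Dereziński (2023) shows that the sparse sketches of Dereziński et al. (2021) are close in total variation to *some* sub-Gaussian design. That result transfers concentration bounds, but does not identify the law of an estimator. Separately, Yang (2026) proves that two Hadamard rounds followed by subsampling give optimal subspace embeddings.

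Two-sided cumulant bounds in total variation are known for scalar variables in a Wiener chaos (Nourdin and Peccati, 2015). Fang and Koike (2020) give fourth moment bounds for high-dimensional sums over convex sets. Bubeck and Ganguly (2018) compare non-Gaussian Gram matrices with a Gaussian ensemble when $m\gg p^3$. Our comparison is with the Wishart law and holds for all $m$.

The proofs use the second moment method for mixtures (Ingster and Suslina, 2003) and a Hermite rank inequality going back to Arcones (1994). Our potential function for rank-one updates is in the spirit of Batson, Spielman and Srivastava (2012). Theorem 4.1 uses Poisson product estimators (see Beskos et al., 2006) and nearly positive signed kernels (see Lou, Bresler and Pananjady, 2024). Chen et al. (2026) obtain high-accuracy samplers from stochastic gradients in the related setting of log-concave sampling.

### 1.3 A Concrete Result

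Let $X$ have rank $p$, let $y$ lie outside its column space, and put $\beta=(X^\top X)^{-1}X^\top y$. Pad the data with zeros to a power of two $N\ge\max\{n,(p+1)^2\}$. Let $S=S_0HD_2HD_1$, where $H$ is the Hadamard matrix, $D_1,D_2$ are random sign matrices, and $S_0$ is a sparse Gaussian matrix with $K$ expected nonzeros per row.

Regress $Sy$ on $SX$, and let $I_\alpha$ be the textbook $t$-interval of level $1-\alpha$ for a contrast $a^\top\beta$, with $a\neq0$. If $K\ge C(p+\log N)\log(2mN)$, then

$$
\big|\mathbb P(a^\top\beta\in I_\alpha)-(1-\alpha)\big|\le Cp/K
\qquad\text{for every } m\ge p+1 .
$$

The constant $C$ is absolute.

### 1.4 Notation and Definitions

The matrix $X$ has rank $p$. The columns of $U\in\mathbb R^{n\times p}$ form an orthonormal basis of its column space, and $u_i^\top$ is the $i$-th row of $U$. Thus $\sum_iu_iu_i^\top=I_p$ and $\mathsf d(S,X)=\mathsf d(S,U)$.

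We write $W_p(m,\Sigma)$ for the law of $Y^\top Y$ when $Y$ has $m$ i.i.d. $\mathcal N(0,\Sigma)$ rows, allowing $m<p$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm of a matrix or tensor. For a law $\mu$ on $\mathbb R^p$, $\chi^2(\mu)$ is its chi-squared divergence from $\mathcal N(0,I_p)$. The letters $c,C$ denote positive absolute constants that may change between lines.

## 2 Unifying Approach via Wishart Approximation

### 2.1 Unifying Condition

**Condition 2.1 (Gaussian Scale Mixture Entries).** We have $S_{ai}=\sqrt{w_{ai}/m}\;g_{ai}$, where all the variables $w_{ai},g_{ai}$ are independent and $g_{ai}\sim\mathcal N(0,1)$. Each $w_{ai}$ is a copy of a bounded variable $w_i\ge0$ with mean one and variance $v_i$.

The main example is the *sparse Gaussian sketch* with probabilities $q_i\in(0,1]$. Here $w_i=1/q_i$ with probability $q_i$ and $w_i=0$ otherwise, so $v_i=1/q_i-1$. Define

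$$
\kappa^2=\sum_{i,j=1}^n v_iv_j(u_i^\top u_j)^4,\qquad
\rho=\max_i\|u_i\|^2\,\|w_i-1\|_\infty,\qquad
\eta=2p\,e^{-1/(200\rho)} .
\tag{2}
$$

A row of $\sqrt m\,SU$ has fourth cumulant tensor $3\sum_iv_iu_i^{\otimes4}$, whose Frobenius norm is $3\kappa$. The parameter $\rho$ measures the influence of a single weight.

### 2.2 Distance to the Wishart Law

**Theorem 2.2 (Fourth Moment Theorem for Sketches).** *Under Condition 2.1, for all $m,n,p$ and $X$,*

$$
c\min\{\kappa,1\}-m\eta\ \le\ \mathsf d(S,X)\ \le\ C\kappa+m\eta .
$$

See Section 6.2 for the proof. Given the weights, a row of $\sqrt m\,SU$ is $\mathcal N(0,I+\Delta)$ with $\Delta=\sum_i(w_i-1)u_iu_i^\top$. For equal leverage scores and $q_i=K/n\le1/2$, we have $\mathbb E\|\Delta\|_F^2\asymp p^2/K$. A comparison conditional on the weights therefore needs $K\gg mp^2$, whereas $\kappa$ can be as small as $p/K$. The improvement comes from two cancellations. The first arises from averaging over the weights.

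**Lemma 2.3 (Dimension-free CLT for One Row).** *Suppose $\rho\le1/100$ and $\kappa\le1/18$. There is a symmetric law $\mu$ with covariance $I_p$, within total variation $\eta$ of the law of a row of $\sqrt m\,SU$, such that $\chi^2(\mu)\le(13\kappa)^2$. Its fourth cumulant tensor is $3\sum_i\pi_iv_iu_i^{\otimes4}$ for some probabilities $\pi_i\ge1-\eta$.*

Applying this to $m$ independent rows would lose a factor $\sqrt m$. The second cancellation shows that there is no such loss for the Gram matrix.

**Lemma 2.4 (Errors Do Not Accumulate in the Gram Matrix).** *Let $\mu$ be a symmetric law on $\mathbb R^p$ with covariance $I_p$, fourth cumulant tensor $T$, and $\chi^2(\mu)=\varepsilon^2$, where $\varepsilon\le1/400$. For every $m$, the Gram matrix of $m$ independent draws from $\mu$ has a density $L$ with respect to $W_p(m,I_p)$, and*

$$\|L-1\|_2\le400\varepsilon .$$

*View $L$ as a function of a standard Gaussian $m\times p$ matrix. Its Hermite component $L^{(4)}$ of degree four is the image of $T$ under a linear map that does not depend on $\mu$ and multiplies norms by $\sqrt{m/(8(m+2))}$.*

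### 2.3 Inference

#### 2.3.1 Sketched Least Squares

Write $\tilde X=SX$ and $\tilde y=Sy$, and put $\hat\beta=(\tilde X^\top\tilde X)^{-1}\tilde X^\top\tilde y$ and $\hat\sigma^2=\|\tilde y-\tilde X\hat\beta\|^2/(m-p)$. Statistics are defined arbitrarily when the sketched Gram matrix is singular.

**Corollary 2.5 (Finite-sample Inference in Least Squares).** *Let $m>p$, let $a\ne0$, and suppose $(X,y)$ has rank $p+1$. The laws of*

$$
\frac{a^\top(\hat\beta-\beta)}{\hat\sigma\sqrt{a^\top(\tilde X^\top\tilde X)^{-1}a}}
\qquad\text{and}\qquad
\frac{\|\tilde X(\hat\beta-\beta)\|^2}{p\,\hat\sigma^2}
$$

*are within total variation $\mathsf d(S,(X,y))$ of $t_{m-p}$ and $F_{p,m-p}$, respectively.*

#### 2.3.2 Sketched PCA

Let $\hat\Sigma=\tilde X^\top\tilde X$. The following pivots are classical for Gaussian data; see Mallows (1961).

**Corollary 2.6 (Finite-sample Inference in PCA).** *Let $m\ge p\ge2$, and let $\theta$ be a unit eigenvector of $X^\top X$ with eigenvalue $\lambda$. The joint law of*

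$$
\frac{m\,\theta^\top\hat\Sigma\theta}{\lambda}
\qquad\text{and}\qquad
\frac{m-p+1}{p-1}\Big[(\theta^\top\hat\Sigma\theta)(\theta^\top\hat\Sigma^{-1}\theta)-1\Big]
$$

*is within total variation $\mathsf d(S,X)$ of $\chi^2_m\otimes F_{p-1,m-p+1}$.*

Inverting these pivots gives a region that covers any given eigenpair with the nominal probability, up to $\mathsf d(S,X)$. No eigengap is needed.

Moreover, when $\mathsf d(S,X)\to0$, every distributional limit for Wishart matrices holds for the sketch. Examples are the limits for spiked eigenvalues and eigenvectors when $p\asymp m$ (Paul, 2007), and the Tracy–Widom limit for $\|SU\|^2$ (Johnstone, 2001).

## 3 Inference for Specific Sketching Distributions

### 3.1 The Fast Johnson–Lindenstrauss Transform with Two Rounds

Let $N\ge\max\{n,p^2\}$ be a power of two, and pad $X$ with zeros to $N$ rows. Let $H$ be the orthogonal $N\times N$ Walsh–Hadamard matrix, and let $D_1,D_2$ be diagonal matrices of independent signs. Let $S_0$ be an independent sparse Gaussian sketch with $q_i=\min\{K/N,1\}$. Set

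$$
S=S_0HD_2HD_1 .
\tag{3}
$$

This is the transform of Ailon and Chazelle (2009) with one more Hadamard round. It is linear and does not depend on the data. If $K\ge N$, it is exactly Gaussian.

**Theorem 3.1 (Sharp Wishart Approximation for All Data).** *There is an absolute constant $C_0$ such that, if $K\ge C_0(p+\log N)\log(2mN)$, the sketch (3) satisfies*

$$\mathsf d(S,X)\le Cp/K$$

*for every $X$ of rank $p$. If also $K\le N/2$, then $\mathsf d(S,X)\ge cp/K$ for every such $X$.*

Together with Corollary 2.5, this gives the result in Section 1.3. The second round is used in the following bound.

**Lemma 3.2 (Fourth Moments after Two Rounds).** *For $V=HD_2HD_1U$,*

$$\mathbb E\sum_{i,j}(VV^\top)_{ij}^4\le C\big(p^2/N^2+p^4/N^3\big).$$

### 3.2 Sparse and Leverage Score Sparsified Sketches

**Proposition 3.3 (Range of $\kappa$).** *Under Condition 2.1, $\kappa\le\rho\sqrt p$. For a sparse Gaussian sketch with all $q_i\le1/2$ and $\sum_iq_i=K$, we have $\kappa\ge p/(2K)$.*

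**I.i.d. entries.** Take $q_i=\zeta/m\le1/2$, so that a column of $S$ has $\zeta$ nonzeros on average. Along any sequence with $(m/\zeta)\max_i\|u_i\|^2\log(2mp)\to0$, we have $m\eta\to0$. Theorem 2.2 then gives

$$
\mathsf d(S,X)\to0\quad\Longleftrightarrow\quad\frac{m^2}{\zeta^2}\sum_{i,j}(UU^\top)_{ij}^4\to0 .
$$

In this regime, $\ell_4$-delocalization of the hat matrix is necessary and sufficient.

**Leverage score sparsification.** If $q_i\ge\min\{1,K\|u_i\|^2/p\}$, then $\rho\le p/K$. Hence, for every $X$,

$$\mathsf d(S,X)\le Cp^{3/2}/K+2mp\,e^{-K/(200p)} .$$

The power $3/2$ is sharp. If $X$ repeats each of $p$ orthogonal rows $n/p$ times and $q_i=K/n\le1/2$, then $\kappa\ge p^{3/2}/(2K)$.

## 4 Computational Considerations

We count real arithmetic operations, with unit-cost scalar random variables and classical matrix multiplication.

Applying (3) takes $O(Np\log N+mKp)$ operations in expectation. If $\log n\le p\le m\le n$, we therefore reach $\mathsf d(S,X)\le\delta$ in time

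$$O\big((np+mp^2)\log n+mp^2/\delta\big).$$

For fixed $\delta$, this is within a logarithmic factor of the cost of reading a dense $X$ and solving the sketched problem.

The same procedure gives a Gaussian sketch itself. If $O$ is an independent Haar orthogonal matrix, then by (T5) below, $OSX$ is within total variation $\mathsf d(S,X)$ of a Gaussian sketch. For $m\ge p$, it can be sampled in $O(mp^2)$ operations by replacing the orthogonal factor in a QR decomposition of $SX$ by a uniform one.

The lower bound in Theorem 3.1 shows that this method cannot avoid the factor $1/\delta$ while it remains sparse. A nonlinear algorithm can.

**Theorem 4.1 (High-accuracy Gaussian Sketching in Input-sparsity Time).** *Let $X$ have rank $p$ and no zero rows. Let $0<\delta<1/2$ and $\ell=\log(3nm/\delta)$. There is an algorithm that uses*

$$O\big((\mathrm{nnz}(X)+p^3)\,\ell+mp^2\ell^4\big)$$

*operations and returns an $m\times p$ matrix within total variation $\delta$ of one with i.i.d. $\mathcal N(0,X^\top X)$ rows.*

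The main step turns the error of a subsampled matrix–vector product into Gaussian noise with known covariance.

**Lemma 4.2 (Products with Gaussian Error).** *Let $z\in\mathbb R^p$ and $r\ge1$. Let $b$ be a random vector with $\|b\|\le r$, $|b^\top z|\le r$ and $\Sigma=\mathbb Ebb^\top\preceq\frac54I$. For any integer $K\ge40r^2$, one can sample within total variation $C(K+p)e^{-cK/r^2}$ of $\mathcal N(2\Sigma z,I)$, using at most $2K+1$ independent copies of $b$ and without knowing $\Sigma$.*

The table compares costs for total variation error $\delta$ and $m\ge p$, omitting powers of $\log(nm/\delta)$.

| Method | Cost | Linear and data-independent |
|---|---|---|
| Dense Gaussian | $mnp$ | yes |
| Kapralov, Potluru and Woodruff (2016) | $\mathrm{nnz}(X)+m^{3/2}p^3/\delta$ | yes |
| Theorem 3.1 | $np+mp^2/\delta$ | yes |
| Theorem 4.1 | $\mathrm{nnz}(X)+mp^2$ | no |

## 5 Summary

For sketches with Gaussian scale mixture entries, the fourth cumulant of one row determines the distance of the Gram matrix to the Wishart law. Two Hadamard rounds make this cumulant as small as possible, up to a constant, for every dataset. Finite-sample Gaussian inference is therefore available at nearly the cost of ordinary fast sketching.

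The results have limitations. We have not optimized the constants, and we do not know whether the logarithms in the condition on $K$ are needed. Sketches with only sign-valued entries, such as the subsampled randomized Hadamard transform and CountSketch, have discrete laws. They have $\mathsf d(S,X)=1$, so a universality theorem for them would need a weaker metric.

## 6 Appendix

### 6.1 Technical Reminders

**(T1) Matrix Freedman inequality** (Tropp, 2011a). Let $(A_k)$ be a martingale of symmetric $p\times p$ matrices with $A_0=0$. If its increments and its predictable quadratic variation have norm at most $\rho$, then

$$\mathbb P\big(\max_k\|A_k\|>1/4\big)\le2p\,e^{-3/(104\rho)}.$$

**(T2) Hermite expansions.** For a square-integrable function $F$ of a standard Gaussian vector, let $F^{(k)}$ be its Hermite component of degree $k$. Taking components commutes with rotations. Let $Z,Z'$ be jointly Gaussian, each standard, with a cross-covariance of operator norm $r$. If $F^{(j)}=0$ for all $j<k$, then

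$$|\mathbb EF(Z)F(Z')|\le r^k\|F\|_2^2 .$$

To see this, rotate $Z$ and $Z'$ so that the cross-covariance is $\mathrm{diag}(r_l)$. Orthonormal Hermite polynomials with multi-indices $\alpha,\alpha'$ then have inner product $1\{\alpha=\alpha'\}\prod_lr_l^{\alpha_l}$, and Cauchy–Schwarz applies. Likewise, if the cross-covariance is $rI$, then $\mathbb EF^{(k)}(Z)F^{(k)}(Z')=r^k\|F^{(k)}\|_2^2$.

**(T3) Hypercontractivity** (O'Donnell, 2014). A polynomial $F$ of degree $k$ in independent signs or standard Gaussians satisfies $\|F\|_4\le3^{k/2}\|F\|_2$.

For a square-integrable density $L$ on Gaussian space, Hölder's inequality gives

$$\|L^{(4)}\|_2^2=\mathbb E[(L-1)L^{(4)}]\le\|L-1\|_1^{1/2}\|L-1\|_2^{1/2}\|L^{(4)}\|_4 .$$

Hence

$$
\|L-1\|_1\,\|L-1\|_2\ge\|L^{(4)}\|_2^2/81 .
\tag{4}
$$

**(T4) Gaussian densities.** Let $\varphi_\Sigma$ be the density of $\mathcal N(0,\Sigma)$. For symmetric $A,B$ of norm less than one,

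$$
\int\frac{\varphi_{I+A}\,\varphi_{I+B}}{\varphi_I}=\det(I-AB)^{-1/2}.
\tag{5}
$$

This follows from $(I+A)\big[(I+A)^{-1}+(I+B)^{-1}-I\big](I+B)=I-AB$. Also, if $\Sigma\succeq I/2$, Pinsker's inequality gives $d_{\rm TV}(\mathcal N(0,\Sigma),\mathcal N(0,\Sigma'))\le C\|\Sigma-\Sigma'\|_F$.

**(T5) Invariance.** Two $m\times p$ matrices have the same Gram matrix exactly when they differ by a left orthogonal factor. So for an independent Haar matrix $O$, the law of $OY$ given $Y$ depends only on $Y^\top Y$. For a standard Gaussian matrix $G$,

$$\mathbb E[F(G)\mid G^\top G]=\mathbb E_OF(OG)=:(\mathcal PF)(G).$$

The operator $\mathcal P$ is an orthogonal projection and preserves Hermite degrees.

**(T6) Row norms** (Tropp, 2011b, Lemma 3.3). Let $W\in\mathbb R^{N\times p}$ have orthonormal columns, and let $D$ be a random diagonal sign matrix. With probability at least $1-\delta$, every row of $HDW$ has norm at most $\sqrt{p/N}+\sqrt{8\log(N/\delta)/N}$.

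### 6.2 Proof of Theorem 2.2

If $\rho>1/100$, then $\eta>1$ and both bounds are trivial. For the lower bound we may also assume $\eta\le1/2$ and $\kappa>0$, by taking $c\le1/2$. Put $\kappa_0=1/5200$.

Suppose first that $\kappa\le\kappa_0$. Replacing the $m$ rows by independent draws from the law $\mu$ of Lemma 2.3 changes their joint law by at most $m\eta$. Lemma 2.4 applies with $\varepsilon\le13\kappa$ and gives $\|L-1\|_2\le5200\kappa$. This proves the upper bound.

The cumulant tensor of $\mu$ satisfies

$$\|T\|_F^2=9\sum_{i,j}\pi_i\pi_jv_iv_j(u_i^\top u_j)^4\ge9\kappa^2/4 .$$

Lemma 2.4 gives $\|L^{(4)}\|_2^2\ge\|T\|_F^2/24$. By (4), $\|L-1\|_1\ge c\kappa$, which proves the lower bound.

Suppose now that $\kappa>\kappa_0$. The upper bound is trivial for $C\ge5200$. Put $t=\sqrt{\kappa_0/\kappa}$ and $S'=\sqrt t\,S+\sqrt{1-t}\,S_G$, where $S_G$ is an independent Gaussian sketch. Then $S'$ satisfies Condition 2.1 with weights $1+t(w_i-1)$, so its parameters are $\kappa'=\kappa_0$ and $\rho'\le\rho$.

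By (T5) and the rotational invariance of $S_G$, the law of the Gram matrix of $S'U$ given $SU$ depends only on the Gram matrix of $SU$. This Markov kernel preserves the law of the Gram matrix of a Gaussian sketch. By data processing,

$$\mathsf d(S,X)\ge\mathsf d(S',X)\ge c\kappa_0-m\eta .\qquad\square$$

### 6.3 Proof of Lemma 2.3

Write $x_i=w_i-1$. Since $v_i=\mathbb E[w_ix_i]\le\|x_i\|_\infty$, we have

$$
|x_i|\,\|u_i\|^2\le\rho,\qquad v_i\|u_i\|^2\le\rho .
\tag{6}
$$

#### The stopped mixture

Start from $A=0$ and $\mathcal R=\{1,\dots,n\}$. At each step, choose $k$ uniformly from $\mathcal R$, remove it from $\mathcal R$, draw $x_k$, and add $x_ku_ku_k^\top$ to $A$. Stop when $\|A\|>1/4$ or $\mathcal R$ is empty. Call the final matrix $A_*$, and let $\mu$ be the mixture of the laws $\mathcal N(0,I+A_*)$.

Throughout, $\|A\|\le1/4+\rho\le1/3$. The process $A$ is a martingale, so $\mu$ has covariance $I$. Given the order of the indices, its predictable quadratic variation is at most $\sum_iv_i\|u_i\|^2u_iu_i^\top\preceq\rho I$. By (T1), all indices are used with probability at least $1-\eta$. On this event $A_*=\Delta$, so $\mu$ is within $\eta$ of the law of a row.

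Let $\pi_i\ge1-\eta$ be the probability that index $i$ is used. The fourth cumulant of $\mu$ in a direction $\theta$ is $3\,\mathbb E(\theta^\top A_*\theta)^2$. By the orthogonality of martingale increments, this equals $3\sum_i\pi_iv_i(u_i^\top\theta)^4$, as claimed.

By (5),

$$1+\chi^2(\mu)=\mathbb E\det(I-A_*B)^{-1/2},$$

where $B$ is an independent copy of $A_*$. We average over the two copies in turn.

#### Averaging over the first copy

Fix a symmetric $B$ with $\|B\|\le1/3$. In a state $(A,\mathcal R)$, define

$$M=B(I-AB)^{-1},\qquad c_{jk}=u_j^\top Mu_k,\qquad a_j=c_{jj}.$$

The Neumann series shows that $M$ is symmetric and $\|M\|\le1$. Hence

$$
|c_{jk}|\le\|u_j\|\|u_k\|,\qquad\sum_jc_{jk}^2\le\|u_k\|^2 .
\tag{7}
$$

Put

$$
Q=\sum_{j\in\mathcal R}v_ja_j^2,\qquad
\kappa_{\mathcal R}^2=\sum_{j,k\in\mathcal R}v_jv_k(u_j^\top u_k)^4,
$$

and define the potential

$$
\Psi=-\tfrac12\log\det(I-AB)+10\,Q+100\,\kappa_{\mathcal R}^2 .
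$$

We claim that $e^\Psi$ is a supermartingale.

Suppose the next index is $k$. Write $x=x_k$ and $t=x/(1-xa_k)$. The determinant is multiplied by $1-xa_k$. By the Sherman–Morrison formula, $M$ becomes $M+tMu_ku_k^\top M$, so $a_j$ becomes $a_j+tc_{jk}^2$. Define

$$
b_k=\sum_{j\in\mathcal R\setminus k}v_ja_jc_{jk}^2,\qquad
e_k=\sum_{j\in\mathcal R\setminus k}v_jc_{jk}^4,\qquad
f_k=\kappa_{\mathcal R}^2-\kappa_{\mathcal R\setminus k}^2 .
$$

The increment of $\Psi$ is $Y_k-\omega_k$, where

$$
Y_k=-\tfrac12\log(1-xa_k)+20tb_k+10t^2e_k,\qquad
\omega_k=10v_ka_k^2+100f_k .
$$

From (6) and (7), $|b_k|\le\rho\|u_k\|^2$ and $e_k\le\rho\|u_k\|^4$. The same argument with $M$ replaced by $I$ gives $f_k\le2v_k\rho\|u_k\|^4\le2\rho^2$. Thus

$$
|xa_k|\le\rho,\qquad|xb_k|\le\rho^2,\qquad x^2e_k\le\rho^3,\qquad0\le\omega_k\le10\rho+200\rho^2\le1 .
\tag{8}
$$

We have $|t|\le2|x|$ and $|t-x|\le2x^2|a_k|$. Also $-\log(1-s)\le s+s^2$ for $|s|\le1/2$, and $40|a_kb_k|\le a_k^2/2+800b_k^2$. Therefore

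$$
Y_k\le x(a_k/2+20b_k)+x^2(a_k^2+800b_k^2+40e_k).
$$

Moreover, (8) gives $|Y_k|\le|xa_k|+40|xb_k|+40x^2e_k\le1$, and hence

$$Y_k^2\le x^2(3a_k^2+4800b_k^2+e_k).$$

Now use $\mathbb Ex=0$, the bound $e^y\le1+y+y^2$ for $|y|\le1$, and the bound $e^{-\omega}\le1-\omega/2$ for $0\le\omega\le1$. We obtain

$$
\mathbb E_x\,e^{Y_k-\omega_k}\le1+v_k\big(4a_k^2+5600b_k^2+41e_k\big)-5v_ka_k^2-50f_k .
\tag{9}
$$

It remains to sum over $k\in\mathcal R$. By Cauchy–Schwarz and (7), $b_k^2\le\|u_k\|^2\sum_{j\in\mathcal R}v_j^2a_j^2c_{jk}^2$. Using (6) and (7) again,

$$
\sum_{k\in\mathcal R}v_kb_k^2\le\rho\sum_{j\in\mathcal R}v_j^2a_j^2\|u_j\|^2\le\rho^2Q .
$$

Next, let $T_{\mathcal R}=\sum_{j\in\mathcal R}v_ju_j^{\otimes4}$. Since $\|M^{\otimes4}\|\le1$,

$$
\sum_{k\in\mathcal R}v_ke_k\le\langle T_{\mathcal R},M^{\otimes4}T_{\mathcal R}\rangle\le\|T_{\mathcal R}\|_F^2=\kappa_{\mathcal R}^2 .
$$

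Finally, $\sum_{k\in\mathcal R}f_k\ge\kappa_{\mathcal R}^2$. The average of (9) over $k$ is thus at most

$$
1+\frac{(5600\rho^2-1)Q-9\kappa_{\mathcal R}^2}{|\mathcal R|}\le1 .
$$

This proves the claim. Initially $M=B$, and $Q$ and $\kappa_{\mathcal R}^2$ are always nonnegative. Hence

$$
\mathbb E\det(I-A_*B)^{-1/2}\le\exp\big(10\|Z(B)\|^2+100\kappa^2\big),
\qquad Z(B):=\big(\sqrt{v_j}\,u_j^\top Bu_j\big)_{j=1}^n .
\tag{10}
$$

#### Averaging over the second copy

Condition on the order of the indices and relabel it as $1,\dots,n$. Let $Z_k$ be the value of $Z(A)$ after $k$ steps, held constant after stopping. Before stopping, $Z_k=Z_{k-1}+x_kh_k$, where $h_k=Z(u_ku_k^\top)$. Put $s_k=v_k\|h_k\|^2$, so that $\sum_ks_k=\kappa^2$.

As in (8), $|x_k\langle Z_{k-1},h_k\rangle|\le\rho^2$ and $x_k^2\|h_k\|^2\le\rho^3$. For $0\le\theta\le20$, the variable $Y=\theta(\|Z_k\|^2-\|Z_{k-1}\|^2)$ therefore satisfies $|Y|\le1$. Conditionally on the past,

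$$\mathbb EY\le20s_k,\qquad\mathbb EY^2\le3200s_k\|Z_{k-1}\|^2+800\rho^3s_k .$$

It follows that

$$
\mathbb E\big[e^{\theta\|Z_k\|^2}\mid\text{past}\big]\le\exp\big(21s_k+(\theta+3200s_k)\|Z_{k-1}\|^2\big).
$$

Apply this with $\theta=\theta_k:=10+3200\sum_{i>k}s_i$, which is at most $20$ because $\kappa\le1/18$. Iterating from $k=n$ down to $k=1$ gives $\mathbb Ee^{10\|Z(A_*)\|^2}\le e^{21\kappa^2}$. With (10),

$$\chi^2(\mu)\le e^{121\kappa^2}-1\le(13\kappa)^2 .\qquad\square$$

### 6.4 Proof of Lemma 2.4

Let $1+h$ be the density of $\mu$ with respect to $\mathcal N(0,I_p)$. Then $\|h\|_2=\varepsilon$. The moments of $\mu$ up to order three are Gaussian, so $h$ has no Hermite component of degree below four.

Let $G$ be a standard Gaussian $m\times p$ matrix with rows $g_1,\dots,g_m$, and put $F_k(G)=\prod_{a\le k}h(g_a)$. The operator $\mathcal P$ is unchanged by permuting the rows, so by (T5),

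$$
L-1=\mathcal P\prod_{a=1}^m\big(1+h(g_a)\big)-1=\sum_{k=1}^m\binom mk\mathcal PF_k .
\tag{11}
$$

The function $F_k$ has norm $\varepsilon^k$ and no component of degree below $4k$. Let $O_k$ be the upper left $k\times k$ block of a Haar matrix $O$. Given $O$, the first $k$ rows of $OG$ and of $G$ have cross-covariance $O_k\otimes I_p$. By (T2),

$$
\|\mathcal PF_k\|_2^2=\mathbb E\,F_k(G)F_k(OG)\le\varepsilon^{2k}\,\mathbb E\|O_k\|^{4k}.
$$

Take a $1/4$-net of the unit sphere of $\mathbb R^k$ with at most $9^k$ points. Then $\|O_k\|$ is at most twice the maximum of $|z^\top O_kz'|$ over pairs from the net. Each $z^\top O_kz'$ has the law of the entry $O_{11}$, and

$$
\mathbb EO_{11}^{4k}=\frac{(4k-1)!!}{m(m+2)\cdots(m+4k-2)}\le\Big(\frac{2k}m\Big)^{2k}.
$$

Thus $\mathbb E\|O_k\|^{4k}\le2^{4k}9^{2k}(2k/m)^{2k}=(72k/m)^{2k}$. Since $\binom mk\le(em/k)^k$, equation (11) gives

$$\|L-1\|_2\le\sum_{k\ge1}(72e\varepsilon)^k\le400\varepsilon .$$

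Only the term $k=1$ of (11) contributes to degree four, so $L^{(4)}=m\,\mathcal P[h^{(4)}(g_1)]$. The fourth Hermite tensor $\mathrm{He}_4$ has mean $T$ under $\mu$. Hence $h^{(4)}=\langle T,\mathrm{He}_4\rangle/24$, which has squared norm $\|T\|_F^2/24$. By the last statement of (T2),

$$
\|L^{(4)}\|_2^2=m^2\,\mathbb EO_{11}^4\cdot\frac{\|T\|_F^2}{24}=\frac{m}{8(m+2)}\|T\|_F^2 .
$$

This computation is linear in $T$ and holds for every symmetric tensor $T$. $\square$

### 6.5 Proof of Corollaries 2.5 and 2.6

All the statistics are functions of the relevant sketched Gram matrix. By (1), it suffices to find their laws when $S$ is Gaussian.

In least squares, $y-X\beta$ is orthogonal to the columns of $X$. So $S(y-X\beta)$ is an isotropic Gaussian vector independent of $SX$, and $(\tilde X,\tilde y)$ follows a Gaussian linear model. The $t$ and $F$ laws follow, as in Ahfock et al. (2021).

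In PCA, complete $\theta$ to an orthogonal matrix $(\theta,\Theta)$. Then $X\theta$ is orthogonal to the columns of $X\Theta$, so $\sqrt m\,SX\theta\sim\mathcal N(0,\lambda I_m)$ is independent of $SX\Theta$. Regress the former on the latter. The explained and residual sums of squares are independent, with laws $\lambda\chi^2_{p-1}$ and $\lambda\chi^2_{m-p+1}$. Their sum is $m\,\theta^\top\hat\Sigma\theta$, and the residual sum is $m/(\theta^\top\hat\Sigma^{-1}\theta)$. The sum and the ratio of independent chi-squared variables are independent, which gives the claim. $\square$

### 6.6 Proof of Theorem 3.1

We may assume $K<N$. Condition on $D=(D_1,D_2)$. Theorem 2.2 applies to $S_0$ and $V=HD_2HD_1U$, with $v_i=N/K-1$ and $\|w_i-1\|_\infty\le N/K$. Write $\kappa_D,\rho_D,\eta_D$ for the parameters in (2). Since $N\ge p^2$, Lemma 3.2 gives

$$\mathbb E\kappa_D^2\le Cp^2/K^2 .\tag{12}$$

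By (T6), the event $\mathcal E_1=\{\rho_D\le48(p+\log N)/K\}$ has probability at least $1-N^{-2}$. If $C_0$ is large, then $\rho_D\le1/100$ and $m\eta_D\le N^{-2}$ on $\mathcal E_1$. By the convexity of total variation,

$$\mathsf d(S,X)\le C\,\mathbb E\kappa_D+2N^{-2}\le Cp/K .$$

For the lower bound, we must show that averaging over $D$ does not cancel the fourth cumulant. Let $\mathcal E=\mathcal E_1\cap\{\kappa_D\le\kappa_0\}$. By (12), $\mathbb P(\mathcal E^c)\le C(p/K)^2$, which is at most $1/2$ for large $C_0$.

On $\mathcal E$, let $L_D$ and $T_D$ be the density and tensor from Lemmas 2.3 and 2.4. Put $\bar L=\mathbb E[L_D\mid\mathcal E]$ and $\bar T=\mathbb E[T_D\mid\mathcal E]$. The law of $mU^\top S^\top SU$ is within $C(p/K)^2$ of the law with density $\bar L$. By (12), $\|\bar L-1\|_2\le Cp/K$.

On $\mathcal E$ we have $\pi_i\ge1/2$. Also $v_i\ge N/(2K)$ and $\sum_i(VV^\top)_{ii}=p$. Hence

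$$
\langle T_D,I\otimes I\rangle=3\sum_i\pi_iv_i(VV^\top)_{ii}^2\ge\frac{3p^2}{4K}.
$$

As $\|I\otimes I\|_F=p$, we get $\|\bar T\|_F\ge3p/(4K)$. By the linearity in Lemma 2.4, $\|\bar L^{(4)}\|_2\ge cp/K$. Then (4) yields

$$\mathsf d(S,X)\ge cp/K-C(p/K)^2 .$$

These constants do not depend on $C_0$, and $p/K\le2/C_0$. Taking $C_0$ large finishes the proof. $\square$

### 6.7 Proof of Lemma 3.2

Index the coordinates by $\mathbb F_2^{\log_2N}$, so that $H_{ik}=N^{-1/2}\chi_i(k)$ with $\chi_i(k)=(-1)^{i\cdot k}$. Let $\sigma'$ and $\sigma$ be the diagonals of $D_1$ and $D_2$. Put $\Pi=UU^\top$ and $P=HD_1\Pi D_1H$. Both are projections of rank $p$, and

$$
(VV^\top)_{ij}=\frac{r_{i+j}}N+\frac1N\sum_{k\ne l}\chi_i(k)\chi_j(l)\sigma_k\sigma_lP_{kl},
\qquad r_s:=\sum_k\chi_s(k)P_{kk}.
$$

Given $D_1$, the second term has mean zero and variance at most $2\|P\|_F^2/N^2=2p/N^2$. By (T3), its fourth moment is at most $324p^2/N^4$.

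The orthogonality of the characters gives $r_s=\sum_a\sigma'_a\sigma'_{a+s}\Pi_{a,a+s}$. Thus $r_0=p$. For $s\ne0$, the pairs $\{a,a+s\}$ partition the index set. So $r_s$ is a weighted sum of independent signs, with variance $\gamma_s=2\sum_a\Pi_{a,a+s}^2$. Hence $\mathbb Er_s^4\le3\gamma_s^2$, while $\sum_{s\ne0}\gamma_s\le2p$. Each value of $i+j$ occurs $N$ times, so

$$
\mathbb E\sum_{i,j}(VV^\top)_{ij}^4\le8\Big(\frac{324p^2}{N^2}+\frac{p^4+12p^2}{N^3}\Big).\qquad\square
$$

### 6.8 Proof of Proposition 3.3

By (6), $v_iv_j(u_i^\top u_j)^4\le\rho^2(u_i^\top u_j)^2$. Summing gives $\kappa^2\le\rho^2p$. If all $q_i\le1/2$, then $v_i\ge1/(2q_i)$, and Cauchy–Schwarz applied twice gives

$$
p\kappa\ge\Big\langle\sum_iv_iu_i^{\otimes4},I\otimes I\Big\rangle\ge\sum_i\frac{\|u_i\|^4}{2q_i}\ge\frac{p^2}{2K}.\qquad\square
$$

### 6.9 Proof of Theorem 4.1

#### Preprocessing

This step is standard (Drineas et al., 2012). By Cohen (2016), for any fixed distortion there is a random matrix with $O(p\ell)$ rows and $O(\ell)$ nonzeros per column that embeds a given $p$-dimensional subspace with probability at least $1-\delta/4$. Apply it to $X$, take a QR decomposition, and invert the triangular factor. This gives an invertible $R$ with

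$$\tfrac34I\preceq\Sigma:=R^\top X^\top XR\preceq\tfrac54I .$$

A Gaussian projection to $O(\ell)$ dimensions then estimates $\|R^\top X_i\|^2$ within a factor two for all rows $X_i^\top$ of $X$, with probability at least $1-\delta/4$. The total cost is $O((\mathrm{nnz}(X)+p^3)\ell)$. Condition on the success of both steps.

Let $(\pi_i)$ be the probability vector proportional to these estimates. Let $b=R^\top X_i/\sqrt{\pi_i}$ with probability $\pi_i$. Then $\mathbb Ebb^\top=\Sigma$ and $\|b\|^2\le4\operatorname{tr}\Sigma\le5p$. It suffices to draw $m$ independent samples from $\mathcal N(0,\Sigma)$ and multiply them by $R^{-\top}$.

#### An autoregression

Put $\Gamma=2(\Sigma-I)$, so that $\|\Gamma\|\le1/2$. Consider

$$
z_0=0,\qquad z_j=\Gamma z_{j-1}+g_j,\qquad
Y=\tfrac12\,(z_J+z_{J-1}-z_{J-2}-z_{J-3}),
$$

where the $g_j$ are independent $\mathcal N(0,I)$ vectors. In the stationary version of this chain, $\mathrm{Cov}(z_j,z_l)=\Gamma^{|j-l|}(I-\Gamma^2)^{-1}$. The corresponding $Y$ has covariance

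$$
\big(I+\tfrac12\Gamma-\Gamma^2-\tfrac12\Gamma^3\big)(I-\Gamma^2)^{-1}=I+\tfrac12\Gamma=\Sigma .
$$

Starting at zero changes this covariance by $O(4^{-J})$ in norm. By (T4), $Y$ is within total variation $C\sqrt p\,4^{-J}$ of $\mathcal N(0,\Sigma)$.

#### Implementation

We perform each step by applying Lemma 4.2 with $z=z_{j-1}$ and subtracting $2z_{j-1}$. In the exact chain, $z_j$ is a centered Gaussian vector with covariance at most $\frac43I$. So $|b^\top z_j|\le r$ for all $n$ possible values of $b$, except with probability $2ne^{-3r^2/(40p)}$.

The procedure in Section 6.10 needs a sample from $\mathcal N(0,I-\Xi)$, where $\Xi$ is a known sum of at most $2K$ rank-one matrices and $0\preceq\Xi\preceq I/2$. We evaluate the degree-$J$ Taylor polynomial of $\sqrt{1-x}$ at $\Xi$ and apply it to a standard Gaussian vector. By (T4), this adds total variation error at most $C\sqrt p\,2^{-J}$.

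Couple the exact and implemented chains step by step. The total error over the $m$ samples is at most

$$
CmJ\Big(ne^{-3r^2/(40p)}+(K+p)e^{-cK/r^2}+\sqrt p\,2^{-J}\Big).
$$

This is at most $\delta/2$ for suitable $J=O(\ell)$, $5p\le r^2=O(p\ell)$ and $K=O(p\ell^2)$.

The sampled vectors $b_k$ need not be formed. Each operation with them is a product of a vector with the sampled rows of $X$ and with $R$ or $R^\top$, costing $O(Kp+p^2)=O(Kp)$. There are $O(J)$ such products in each of the $mJ$ steps. The cost is therefore $O(mJ^2Kp)=O(mp^2\ell^4)$. $\square$

### 6.10 Proof of Lemma 4.2

Let copies $b_1,b_2,\dots$ of $b$ arrive at the times of an independent Poisson process of rate $K$, and let $k(u)$ be the number of arrivals by time $u$. Put

$$
s^2=\frac1{10K},\qquad t_k=\frac{2b_k^\top z}K,\qquad\Xi_u=s^2\sum_{k\le k(u)}b_kb_k^\top .
$$

Let $\tau$ be the first time that $k(u)>2K$ or $\|\Xi_u\|>1/2$. Up to and including time $\tau$, we have $k(u)\le2K+1$ and $\|\Xi_u\|<1$.

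Apply (T1) to the increments $s^2(b_kb_k^\top-\Sigma)$, $k\le2K$, with $\rho=r^2/(10K)$. Since $2Ks^2\|\Sigma\|\le1/4$, this and the Poisson tail bound give

$$
\mathbb P(\tau\le1)\le e^{-K/3}+2p\,e^{-cK/r^2}.
\tag{13}
$$

#### An exact signed representation

Let $\nu_k$ be the signed measure on $\mathbb R$ with density $(1+t_kx/s^2)\varphi_{s^2}(x)$. Its Fourier transform at $\theta$ is $(1+\mathrm it_k\theta)e^{-s^2\theta^2/2}$.

For $u\le\tau\wedge1$, let $\mathcal M_u$ be the convolution of $\mathcal N(2(1-u)\Sigma z,\,I-\Xi_u)$ with the images of $\nu_k$ under $x\mapsto xb_k$, for $k\le k(u)$. Its Fourier transform at $\theta\in\mathbb R^p$ is

$$
\exp\Big(2\mathrm i(1-u)\,\theta^\top\Sigma z-\tfrac12\|\theta\|^2\Big)\prod_{k\le k(u)}\big(1+\mathrm it_kb_k^\top\theta\big).
\tag{14}
$$

The product of the factors arriving in a time interval of length $u$ has mean

$$\exp\big(\mathrm iuK\,\mathbb E[t_1b_1^\top\theta]\big)=\exp\big(2\mathrm iu\,\theta^\top\Sigma z\big).$$

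By independent increments, (14) is a martingale in $u$, and it is bounded up to $\tau\wedge1$. Optional stopping and the uniqueness of Fourier transforms give

$$
\mathbb E\mathcal M_{\tau\wedge1}=\mathcal M_0=\mathcal N(2\Sigma z,I).
\tag{15}
$$

#### Removing the negative part

Let $\psi_k(x)$ be $t_kx/s^2$ clipped to $[-1,1]$, and let $\nu_k^+$ have density $(1+\psi_k)\varphi_{s^2}$. Since $\psi_k$ is odd, $\nu_k^+$ is a probability measure. To sample from it, draw $x\sim\mathcal N(0,s^2)$, return $x$ with probability $(1+\psi_k(x))/2$, and otherwise return $-x$.

We have $t_k^2/s^2\le40r^2/K\le1$. Thus, for a standard Gaussian $g$,

$$
\|\nu_k-\nu_k^+\|_1=\mathbb E\big(|t_kg|/s-1\big)_+\le\epsilon:=e^{-K/(80r^2)}.
$$

We may assume $3K\epsilon\le1$, since otherwise the lemma is trivial. Define the probability measure $\mathcal M_u^+$ as $\mathcal M_u$, with $\nu_k^+$ in place of $\nu_k$. Then

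$$
\|\mathcal M_{\tau\wedge1}-\mathcal M^+_{\tau\wedge1}\|_1\le(1+\epsilon)^{2K+1}-1\le6K\epsilon .
\tag{16}
$$

The procedure returns $0$ if $\tau\le1$. Otherwise it returns $\sum_{k\le k(1)}\xi_kb_k+g'$, where $\xi_k\sim\nu_k^+$ and $g'\sim\mathcal N(0,I-\Xi_1)$ are drawn independently. This is a draw from $\mathcal M_1^+$, which does not involve $\Sigma$. The error bound follows from (13), (15) and (16). $\square$
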